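# Maximal surfaces in pseudo-hyperbolic space from the mean curvature flow of a null cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Labourie, Toulisse and Wolf proved that every semi-positive loop in the boundary of $\mathbf H^{2,n}$ bounds a unique complete maximal surface. We give a short proof. We run mean curvature flow in the flat space $\mathbb R^{2,n+1}$, starting from the null cone over the loop. At time $1/4$ the flow is the required surface. The analysis uses only the classical maximum principle, short-time existence on a torus, and interior Schauder estimates. The argument works in every signature, and it also shows that properly immersed maximal $p$-submanifolds of $\mathbf H^{p,q}$ are complete.

## 1. Introduction

Fix $p\ge2$ and $m=q+1\ge1$. Give $E=\mathbb R^p\times\mathbb R^m$ the bilinear form
$$\langle (x,y),(x',y')\rangle=x\cdot x'-y\cdot y'.$$
Pseudo-hyperbolic space $\mathbf H^{p,q}\subset\mathbf P(E)$ is the set of negative lines, and $\partial_\infty\mathbf H^{p,q}$ is the set of null lines. The quadric
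$$Q=\{X\in E:\langle X,X\rangle=-1\}$$
is a locally isometric double cover of $\mathbf H^{p,q}$.

Submanifolds are smooth, connected, $p$-dimensional and without boundary. A submanifold is *spacelike* if its induced metric is Riemannian, and *maximal* if in addition its mean curvature vanishes. Its *asymptotic boundary* is the intersection of its closure with $\partial_\infty\mathbf H^{p,q}$.

Three points of $\partial_\infty\mathbf H^{2,n}$ form a *positive* triple if their span has signature $(2,1)$, and a *negative* triple if it has signature $(1,2)$. A *semi-positive loop* is a subset homeomorphic to a circle that contains a positive triple and no negative triple. No regularity is assumed.

**Theorem A** ([LTW, Theorem A]). *Every semi-positive loop in $\partial_\infty\mathbf H^{2,n}$ is the asymptotic boundary of a unique complete maximal surface in $\mathbf H^{2,n}$.*

We deduce this from a statement about graphs. An *admissible cone* is the graph $C\subset E$ of a $1$-Lipschitz map $w:\mathbb R^p\to\mathbb R^m$, positively homogeneous of degree one, such that
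$$|w(x)|=|x|,\qquad w(-x)\ne-w(x)\qquad(x\neq0).$$
Thus $C$ consists of null vectors and contains no line. For null vectors $\xi=(x,y)$ and $\xi'=(x',y')$ we have
$$|x-x'|^2-|y-y'|^2=-2\langle\xi,\xi'\rangle, \tag{1}$$
so the Lipschitz condition says that $\langle\xi,\xi'\rangle\le0$ on $C$. The graph of a map $u:\mathbb R^p\to\mathbb R^m$ is called an *entire graph*. It is *asymptotic to $C$* if $u-w=o(|x|)$ at infinity.

**Theorem B.** *For every admissible cone $C$ there is exactly one entire graph that is a maximal submanifold of $Q$ and is asymptotic to $C$. This graph is complete.*

**Corollary C.** *Every properly immersed maximal submanifold of $\mathbf H^{p,q}$ is complete. In particular, uniqueness in Theorem A also holds among properly immersed surfaces.*

### Previous work

Bonsante and Schlenker [BS] proved existence for positive boundaries when $q=1$. Collier, Tholozan and Toulisse [CTT] treated limit curves of maximal representations when $p=2$.

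I know of two proofs of Theorem A in full.

- The original proof [LTW] first solves a compact Plateau problem. It uses pseudo-holomorphic curves with boundary, a blow-up argument and a Bernstein theorem. It then passes to the limit along an exhaustion, using the dynamics of the isometry group.
- Seppi, Smith and Toulisse [SST] proved existence, uniqueness and continuous dependence for all $(p,q)$, by a continuity method on complete submanifolds. They use Ishihara's curvature bound [I], a description of degenerate limits, and a perturbation theorem on non-compact submanifolds that requires an asymptotic analysis.

Both prove uniqueness with Omori's maximum principle, which needs completeness. For $q=1$, Trebeschi [Tr] removed that assumption and proved Corollary C.

### What is new

The main contribution is the existence proof. We construct a spacelike mean curvature flow in $E$ that comes out of $C$ and satisfies
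$$\|H\|^2\le \frac p{2t},\qquad \langle X,X\rangle=-2pt .$$
At time $T=1/(2p)$ it therefore lies in $Q$ and has $\|H\|\le p$. But every spacelike submanifold of $Q$ has $\|H\|\ge p$, with equality everywhere exactly when it is maximal in $Q$.

The flow is a limit of periodic flows, and one elementary estimate (Lemma 2) keeps it spacelike and makes it complete. The proof needs no boundary estimates, linearised operator, continuity method or blow-up. It treats rough loops and loops containing lightlike segments directly.

For uniqueness we use the two-point function of [CTT, LTW, SST], but an explicit penalty replaces Omori's principle. This gives Corollary C, which I have not found in the literature for $q\ge2$. The compact Plateau theorem of [LTW] and the further results of [SST] are neither used nor reproved.

Spacelike mean curvature flow was developed by Ecker [E1, E2], Li and Salavessa [LS], and Lambert and Lotay [LL], among others. The curvature computation and the quadratic barrier in Section 3 belong to that theory. The paper [LL] also records the model case of hyperbolic space emerging from the light cone, although its existence theorem assumes spacelike initial data. The elementary lemmas of Section 6 are versions of facts in [LTW, §§2–3]. We prove all of these below.

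### The two results we quote

"Periodic" always means periodic in $x$ under a lattice of $\mathbb R^p$.

**Short-time existence** [Ta, Ch. 15]. Let $(a^{ij})$ be a smooth function on an open set $U$ of $m\times p$ matrices, with values in positive definite symmetric matrices. Let $\phi$ be smooth and periodic with $D\phi\in U$. Then $\partial_tu=a^{ij}(Du)\partial_{ij}u$, $u(\cdot,0)=\phi$, has a unique smooth periodic solution for a short time.

**Interior Schauder estimate** [K, Ch. 8]. Let $z$ be a smooth solution of a scalar equation $\partial_tz-a^{ij}\partial_{ij}z=b$ on a parabolic cylinder, and let $0<\gamma<1$. On a smaller cylinder with the same final time, the $C^{2+\gamma,1+\gamma/2}$ norm of $z$ is bounded in terms of the cylinders, $\gamma$, $\sup|z|$, the ellipticity constant, and the $C^{\gamma,\gamma/2}$ norms of $a^{ij}$ and $b$.

## 2. Two elementary lemmas

The first lemma is where we use that $C$ contains no line.

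**Lemma 1.** *For an admissible cone there are $c\in(0,1]$ and a basis $v_1,\dots,v_m$ of $\mathbb R^m$, consisting of unit vectors, such that $v_\alpha\cdot w(x)\ge c|x|$ for all $x$ and $\alpha$.*

*Proof.* Let $b=\int_{S^{p-1}}w(\theta)\,d\theta$. For $|x|=1$,
$$b\cdot w(x)=\int_{S^{p-1}}\big(w(\theta)\cdot w(x)-\theta\cdot x\big)\,d\theta>0,$$
because the integrand is nonnegative by (1) and is positive at $\theta=-x$. By compactness of the sphere, any basis of unit vectors close enough to $b/|b|$ will do. ∎

Let $X(x)=(x,u(x))$ be a spacelike entire graph in $E$. Its metric is
$$g_{ij}=\delta_{ij}-\partial_iu\cdot\partial_ju,$$
so $0<g\le I$ and $u$ is $1$-Lipschitz. Let $\nabla$ and $\Delta$ be its connection and Laplacian. Its second fundamental form and mean curvature vector **in $E$** are $A=\nabla^2X$ and $H=\Delta X$.

The normal spaces are negative definite, and we give them the positive product $(\nu,\nu')=-\langle\nu,\nu'\rangle$. We write $\|\cdot\|$ for norms defined by $g$ and this product, and $|\cdot|$ for Euclidean norms. Then
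$$\operatorname{tr}g^{-1}=p+\sum_{\alpha=1}^m\|\nabla u^\alpha\|^2,\qquad |\partial_{ij}u|\le\|A\|. \tag{2}$$
The first formula follows by contracting the definition of $g_{ij}$ with $g^{ij}$. For the second, $A(\partial_i,\partial_j)$ is the normal part of $Y=(0,\partial_{ij}u)$. We have $\|Y^\perp\|^2=|\partial_{ij}u|^2+\|Y^\top\|^2$ and $\|\partial_i\|\le1$, which gives the bound.

**Lemma 2.** *Let $u$ be periodic and spacelike, with $\|A\|\le K$. Let $v\in\mathbb R^m$ be a unit vector and put $f=v\cdot u$. Then*
$$\|\nabla f\|\le1+K(f-\min f).$$

*Proof.* Regard $v$ as $(0,v)\in E$, so that $f=-\langle v,X\rangle$. Then $\nabla f=-v^\top$ and $\nabla^2f=(v^\perp,A)$. Since $\langle v,v\rangle=-1$,
$$W:=\sqrt{1+\|\nabla f\|^2}=\|v^\perp\|.$$
Hence $\|\nabla^2f\|\le KW$, and so $\|\nabla W\|\le K\|\nabla f\|$.

Take $K'>K$. At a maximum of the periodic function $W-K'f$ we have $\nabla W=K'\nabla f$. This forces $\nabla f=0$, so $W=1$ there. Therefore $W-K'f\le1-K'\min f$ everywhere. Let $K'\downarrow K$. ∎

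## 3. The periodic flow

We consider spacelike solutions $u(x,t)$ of
$$\mathcal Lu=0,\qquad\text{where}\quad \mathcal L=\partial_t-g^{ij}\partial_{ij}. \tag{3}$$
Put $D_t=\partial_t-g^{ij}\Gamma_{ij}^k\partial_k$, where $\Gamma_{ij}^k$ are the Christoffel symbols of $g$. Then $\mathcal L=D_t-\Delta$, and (3) says that $D_tX=H$. So (3) is mean curvature flow in graph coordinates. Since $\mathcal LX=0$, every fixed $Z\in E$ satisfies
$$\mathcal L\big(\langle X-Z,X-Z\rangle+2pt\big)=0. \tag{4}$$

**Regularity.** *Bounds on $|u|$, $\operatorname{tr}g^{-1}$ and $\|A\|$ on a parabolic cylinder give bounds on all derivatives of $u$ on any smaller cylinder with the same final time.*

Indeed, (3) is then uniformly parabolic, and $D^2u$ and $\partial_tu$ are bounded by (2) and (3). Comparing $Du$ with difference quotients of step $|t-t'|^{1/2}$ shows that $Du$ is uniformly $\frac12$-Hölder in time in the interior. So the coefficients $g^{ij}$ have bounded Hölder norms. Apply the Schauder estimate to each component of $u$, then differentiate (3) and repeat.

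**Lemma 3.** *Along a spacelike solution of (3),*
$$\mathcal L\|H\|^2\le-\frac2p\|H\|^4,\qquad \mathcal L\|A\|^2\le-\frac2m\|A\|^4 .$$

*Proof.* This is the usual computation. The quartic terms have the opposite sign to the Euclidean case because the normal bundle is negative definite.

Use local coordinates that move with $D_t$ and are orthonormal at the point considered, and sum over repeated indices. For a normal field $\nu$ we have $\partial_i\nu=\nabla_i\nu+(\nu,A_{ik})\partial_kX$. Hence $D_tX=H$ gives
$$D_tg_{ij}=2(H,A_{ij}),\qquad (D_tA_{ij})^\perp=\nabla_i\nabla_jH+(H,A_{jk})A_{ik}. \tag{5}$$
Taking the trace gives $(D_tH)^\perp=\nabla_i\nabla_iH-(H,A_{ij})A_{ij}$. Thus
$$\tfrac12\mathcal L\|H\|^2=-\|\nabla H\|^2-\sum_{i,j}(H,A_{ij})^2 .$$
The $p\times p$ matrix with entries $(H,A_{ij})$ has trace $\|H\|^2$, so Cauchy–Schwarz gives the first inequality.

The Gauss and Ricci equations are
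$$R(\partial_i,\partial_j)\partial_k=\big[(A_{ik},A_{jl})-(A_{jk},A_{il})\big]\partial_l,\qquad R^\perp(\partial_i,\partial_j)\nu=(\nu,A_{il})A_{jl}-(\nu,A_{jl})A_{il}.$$
By Codazzi, $\nabla_k\nabla_kA_{ij}=\nabla_k\nabla_iA_{kj}$. Commuting the derivatives gives Simons' identity:
$$\begin{aligned}\nabla_k\nabla_kA_{ij}={}&\nabla_i\nabla_jH-(H,A_{il})A_{lj}+(A_{ij},A_{kl})A_{kl}\\&+(A_{ik},A_{kl})A_{lj}+(A_{jk},A_{kl})A_{il}-2(A_{jk},A_{il})A_{kl}.\end{aligned}$$
On the other hand, (5) gives
$$\tfrac12D_t\|A\|^2=(A_{ij},\nabla_i\nabla_jH)-(H,A_{il})(A_{lj},A_{ij}).$$
Let $A^1,\dots,A^m$ be the symmetric matrices of $A$ in an orthonormal normal frame. Pair Simons' identity with $A_{ij}$ and subtract. The terms containing $H$ cancel, leaving
$$\tfrac12\mathcal L\|A\|^2=-\|\nabla A\|^2-\sum_{\alpha,\beta}\big(\operatorname{tr}A^\alpha A^\beta\big)^2-\sum_{\alpha,\beta}\big|A^\alpha A^\beta-A^\beta A^\alpha\big|^2 .$$
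The $m\times m$ matrix with entries $\operatorname{tr}A^\alpha A^\beta$ has trace $\|A\|^2$. This gives the second inequality. ∎

**Proposition 4.** *Let $\phi$ be smooth, periodic and spacelike. Then (3) has a smooth periodic spacelike solution on $\mathbb R^p\times[0,\infty)$ with initial value $\phi$. For $t>0$ it satisfies:*

(a) $|u(x,t)-\phi(x)|\le\sqrt{2pt}$;

(b) $\|H\|^2\le p/(2t)$ *and* $\|A\|^2\le m/(2t)$;

(c) *if $v$ is a unit vector with $v\cdot\phi\ge0$, then $f=v\cdot u$ satisfies $f\ge0$ and $\|\nabla f\|\le1+\sqrt{m/(2t)}\,f$.*

*Proof.* Let $[0,t_*)$ be the maximal interval on which a smooth periodic spacelike solution exists. We first prove the estimates on this interval.

(a) Fix $x_0$ and take $Z=(x_0,\phi(x_0))$ in (4). The function $\langle X-Z,X-Z\rangle+2pt$ is nonnegative at $t=0$, because $\phi$ is $1$-Lipschitz. It tends to $+\infty$ as $|x|\to\infty$, uniformly on compact time intervals, because $u$ is periodic. By the maximum principle it stays nonnegative. Evaluate it at $x=x_0$.

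(b) Let $\psi\ge0$ be periodic with $\mathcal L\psi\le-\frac2k\psi^2$, and let $t_1<t_*$. At a positive maximum of $t\psi$ on $\mathbb R^p\times[0,t_1]$,
$$0\le\mathcal L(t\psi)\le\psi\,(1-2t\psi/k).$$
So $t\psi\le k/2$ everywhere. Apply this to the two inequalities of Lemma 3.

(c) Since $\mathcal Lf=0$, the maximum principle gives $f\ge0$. Now apply Lemma 2 and (b).

Suppose that $t_*<\infty$. By (a) and (b), $|u|$ and $\|A\|$ are bounded on $[t_*/2,t_*)$. Lemma 2, applied to the components of $u$, and (2) then bound $\operatorname{tr}g^{-1}$. By the regularity statement, $u$ extends smoothly to time $t_*$, and it is spacelike there. Short-time existence continues the solution past $t_*$, a contradiction. ∎

## 4. Existence and completeness

Let $C$ be an admissible cone, the graph of $w$. Take $c$ and $v_1,\dots,v_m$ from Lemma 1, and put $T=1/(2p)$.

### Step 1. A flow coming out of the cone

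The maps
$$\sigma_k(x)=\big(k\sin(x_1/k),\dots,k\sin(x_p/k)\big)$$
are periodic and $1$-Lipschitz, and they converge locally uniformly to the identity. Let $\rho_k\ge0$ be a mollifier supported in the ball of radius $1/k$, and set
$$\phi_k=(1-1/k)\,\rho_k*(w\circ\sigma_k).$$
Then $\phi_k$ is smooth, periodic and spacelike. Moreover $v_\alpha\cdot\phi_k\ge0$ for every $\alpha$, and $\phi_k\to w$ locally uniformly.

Let $u^{(k)}$ be the flow of $\phi_k$ given by Proposition 4. On each compact subset of $\mathbb R^p\times(0,\infty)$, estimates (a)–(c) bound
$$|u^{(k)}|,\qquad \|A\|,\qquad \|\nabla(v_\alpha\cdot u^{(k)})\|$$
independently of $k$. Since the $v_\alpha$ form a basis, (2) then bounds $\operatorname{tr}g^{-1}$.

By the regularity statement and Arzelà–Ascoli, a subsequence converges smoothly on compact sets to a spacelike solution $u$ of (3) on $\mathbb R^p\times(0,\infty)$. With $f=v_1\cdot u$, the limit satisfies
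$$|u-w|\le\sqrt{2pt},\qquad \|H\|^2\le\frac p{2t},\qquad f\ge0,\qquad\|\nabla f\|\le1+\sqrt{\frac m{2t}}\,f. \tag{6}$$
Put $h=2+f$. For $0<t\le T$ we have $\sqrt{2pt}\le1\le\sqrt{m/(2t)}$, so
$$\mathcal Lh=0,\qquad h\ge1+c|x|,\qquad\|\nabla h\|\le\sqrt{\frac m{2t}}\;h. \tag{7}$$

### Step 2. At time $T$ the flow lies in $Q$

Let $F=\langle X,X\rangle+2pt$. By (4), $\mathcal LF=0$. We show that $F=0$ for $0<t\le T$.

Write $u=w+d$. Since $|w|=|x|$, we have $F=-2w\cdot d+(2pt-|d|^2)$. By (6) and (7),
$$|F|\le\sqrt{2pt}\,(2|x|+1)\le\frac2c\sqrt{2pt}\;h\qquad(0<t\le T). \tag{8}$$

Fix $s\in(0,T)$ and put $\lambda=1+m/s$. For $s\le t\le T$, (7) gives
$$\mathcal L(e^{\lambda t}h^2)=e^{\lambda t}\big(\lambda h^2-2\|\nabla h\|^2\big)>0.$$
For $\varepsilon>0$ and either choice of sign, consider
$$G=\frac2c\sqrt{2ps}\;h+\varepsilon e^{\lambda t}h^2\pm F\qquad\text{on }\mathbb R^p\times[s,T].$$
By (8), $G>0$ at $t=s$. Also $G\ge\varepsilon h^2-2h/c$, which tends to $+\infty$ as $|x|\to\infty$, uniformly in $t$. So $G$ attains its minimum. Since $\mathcal LG>0$, the minimum occurs at $t=s$. Hence $G>0$ everywhere.

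Letting $\varepsilon\to0$ gives $|F|\le\frac2c\sqrt{2ps}\,h$ for $s\le t\le T$. Letting $s\to0$ gives $F=0$.

In particular, the graph $\Sigma$ of $u(\cdot,T)$ lies in $Q$. By (6) it is asymptotic to $C$.

### Step 3. The graph $\Sigma$ is maximal

Along any spacelike submanifold of $Q$, the position vector $X$ is a unit normal. From $\Delta\langle X,X\rangle=0$ we get $\langle H,X\rangle=-p$. Thus
$$H=pX+H_Q, \tag{9}$$
where $H_Q\perp X$ is the mean curvature vector in $Q$. On $\Sigma$, (6) now gives
$$p^2+\|H_Q\|^2=\|H\|^2\le\frac p{2T}=p^2 .$$
Hence $H_Q=0$.

### Step 4. The graph $\Sigma$ is complete

By (7), $\log h$ is a proper function on $\Sigma$ with bounded gradient. So every path that leaves all compact sets has infinite length.

This proves the existence and completeness statements of Theorem B. ∎

## 5. Uniqueness

Let $\Sigma$ and $\Sigma'$ be entire maximal graphs in $Q$, both asymptotic to $C$. We do not assume that they are complete. By (9), every linear function $\ell$ on $E$ satisfies $\Delta\ell=p\ell$ on each of them. In this section $f$ denotes the linear function $f(x,y)=v_1\cdot y$, with $v_1$ as in Lemma 1.

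**Claim.** *A linear function $\ell$ that is nonnegative on $C$ is nonnegative on $\Sigma$ and on $\Sigma'$.*

For $\varepsilon>0$ we have $\ell+\varepsilon f\ge\varepsilon c|x|-o(|x|)$ on either graph. So $\ell+\varepsilon f$ attains its minimum there. At the minimum point,
$$p(\ell+\varepsilon f)=\Delta(\ell+\varepsilon f)\ge0.$$
Letting $\varepsilon\to0$ proves the claim.

Apply the claim first to $-\langle\xi,\cdot\rangle$ with $\xi\in C$, and then to $-\langle X,\cdot\rangle$ with $X\in\Sigma$. We obtain
$$\beta(X,Y):=-\langle X,Y\rangle\ge0\qquad\text{on }\Sigma\times\Sigma'.$$
The claim also gives $f\ge0$ on both graphs. So on each of them the function $a=\log(1+f)$ is nonnegative and proper, and
$$\Delta a\le \frac{pf}{1+f}\le p.$$
For $\varepsilon>0$, the function
$$\Phi(X,Y)=\beta(X,Y)+\varepsilon a(X)+\varepsilon a(Y)$$
therefore attains its minimum on $\Sigma\times\Sigma'$ at some point $(X_0,Y_0)$.

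The orthogonal projection $\pi:E\to T_{X_0}\Sigma$ has negative definite kernel. So it does not decrease the length of any vector in $T_{Y_0}\Sigma'$. By the singular value decomposition, there are orthonormal bases $(e_i)$ of $T_{X_0}\Sigma$ and $(e_i')$ of $T_{Y_0}\Sigma'$ with $\pi e_i'=s_ie_i$ and $s_i\ge1$. In particular $\langle e_i,e_i'\rangle\ge1$.

Differentiate $\Phi$ twice along the geodesic of $\Sigma\times\Sigma'$ with initial velocity $(e_i,e_i')$, and sum over $i$. At $(X_0,Y_0)$ this gives
$$\begin{aligned}0&\le-\langle\Delta X,Y\rangle-\langle X,\Delta Y\rangle-2\sum_i\langle e_i,e_i'\rangle+\varepsilon\Delta_\Sigma a+\varepsilon\Delta_{\Sigma'}a\\&\le2p\,\big(\beta(X_0,Y_0)-1+\varepsilon\big).\end{aligned}$$
Hence $\Phi\ge\Phi(X_0,Y_0)\ge\beta(X_0,Y_0)\ge1-\varepsilon$ everywhere. Letting $\varepsilon\to0$ gives $\beta\ge1$ on $\Sigma\times\Sigma'$.

Finally, take $X=(x,y)\in\Sigma$ and $Y=(x,y')\in\Sigma'$ over the same point $x$. Then
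$$-|y-y'|^2=\langle X-Y,X-Y\rangle=2\beta(X,Y)-2\ge0 .$$
So $y=y'$, and $\Sigma=\Sigma'$. This completes the proof of Theorem B. ∎

## 6. From cones to loops

It remains to translate Theorem B into projective language.

**Lemma 5.** *Let $S$ be a spacelike submanifold immersed in $Q$ that is complete or properly immersed. Then $S$ is an entire graph asymptotic to an admissible cone $C$. It projects to an embedded submanifold of $\mathbf H^{p,q}$, isometric to $S$, whose asymptotic boundary is $\mathbf P(C)$.*

*Proof.* The projection $x:S\to\mathbb R^p$ is a local diffeomorphism that does not decrease lengths. If $S$ is complete, so is the pull-back of the Euclidean metric. If $S$ is properly immersed, then $x$ is proper, since $|y|^2=1+|x|^2$ on $Q$. In both cases $x$ is a covering map, hence a diffeomorphism.

So $S$ is the graph of a $1$-Lipschitz map $u$. Equivalently, $\langle X,X'\rangle\le-1$ for all $X,X'\in S$. In particular the closed sets $S$ and $-S$ are disjoint, so $S$ embeds in $\mathbf H^{p,q}$.

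Let $L$ be the set of accumulation points of $X/|x|$ as $X\in S$ tends to infinity. The asymptotic boundary is the image of $L$ in $\mathbf P(E)$. The set $L$ consists of null vectors and projects onto $S^{p-1}$. Passing to limits gives
$$\langle\xi,\xi'\rangle\le0,\qquad\langle\xi,X\rangle\le0\qquad(\xi,\xi'\in L,\ X\in S).$$
By (1), the cone $C=\mathbb R_{\ge0}L$ is the graph of a homogeneous $1$-Lipschitz map $w$. By the definition of $L$, $u-w=o(|x|)$.

If both $\xi$ and $-\xi$ belonged to $L$, then $S$ would lie in $\xi^\perp$. So $\xi$ would be a nonzero null normal vector to $S$. This is impossible, because the normal spaces are negative definite. Hence $C$ is admissible. ∎

**Lemma 6.** *Every semi-positive loop $\Lambda\subset\partial_\infty\mathbf H^{2,n}$ equals $\mathbf P(C)$ for some admissible cone $C$.*

*Proof.* The Gram determinant of three null vectors $\xi,\eta,\zeta$ is $2\langle\xi,\eta\rangle\langle\eta,\zeta\rangle\langle\zeta,\xi\rangle$. It is negative exactly for positive triples, and positive exactly for negative triples. So any representatives of points of $\Lambda$ satisfy
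$$\langle\xi,\eta\rangle\langle\eta,\zeta\rangle\langle\zeta,\xi\rangle\le0. \tag{10}$$

Represent a positive triple of $\Lambda$ by $z_1,z_2,z_3$, with signs chosen so that $\langle z_i,z_j\rangle<0$ for $i\ne j$. Let $[\xi]\in\Lambda$. By (10), no two of the numbers $\langle\xi,z_i\rangle$ have strictly opposite signs. They do not all vanish, because $\{z_1,z_2,z_3\}^\perp$ is negative definite.

Put $z=z_1+z_2+z_3$. Each point of $\Lambda$ then has a unique representative $\xi=(x,y)$ with $|x|=1$ and $\langle\xi,z\rangle<0$. These representatives form a topological circle $L$, on which $\langle\cdot,z_i\rangle\le0$ for each $i$.

We claim that $\langle\xi,\eta\rangle\le0$ on $L$. For $i\ne j$, the space $\{z_i,z_j\}^\perp$ has signature $(1,n)$. Any three distinct null lines in it are pairwise non-orthogonal, and so form a negative triple. It therefore contains at most two points of $L$.

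So, with at most six exceptions, each point of $L$ has strictly negative product with at least two of the $z_i$. Two non-exceptional points $\xi,\eta$ have strictly negative product with a common $z_i$, and (10) gives $\langle\xi,\eta\rangle\le0$. The claim follows by continuity.

By (1), the projection $x:L\to S^1$ is injective. A continuous injection from a circle to a circle is onto. So, by (1) again, $C=\mathbb R_{\ge0}L$ is the graph of a homogeneous $1$-Lipschitz map on $\mathbb R^2$. It contains no line, because $\langle\cdot,z\rangle<0$ on $C\setminus\{0\}$. ∎

**Proof of Theorem A.** Write $\Lambda=\mathbf P(C)$ by Lemma 6, and let $\Sigma$ be the graph given by Theorem B. By Lemma 5, $\Sigma$ projects to a complete embedded maximal surface with asymptotic boundary $\Lambda$.

Let $S$ be any complete maximal surface with asymptotic boundary $\Lambda$. Let $\widetilde S$ be a component of its pull-back to $Q$. Then $\widetilde S$ is complete and covers $S$. By Lemma 5 it is an entire graph, asymptotic to an admissible cone $C'$ with $\mathbf P(C')=\mathbf P(C)$.

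The sets $C\setminus\{0\}$ and $(-C)\setminus\{0\}$ are disjoint and closed in $E\setminus\{0\}$. So the connected set $C'\setminus\{0\}$ lies in one of them. Replacing $\widetilde S$ by $-\widetilde S$ if necessary, we have $C'\subset C$. Both are entire graphs, so $C'=C$. Theorem B now gives $\widetilde S=\Sigma$. ∎

**Proof of Corollary C.** A component of the pull-back to $Q$ is properly immersed. By Lemma 5 it is an entire graph asymptotic to an admissible cone, so it is complete by Theorem B. It is a Riemannian cover of the given submanifold, which is therefore complete. ∎

**Remark.** Ishihara's bound [I], an input to [SST], is a by-product here. The estimate $\|A\|^2\le m/(2t)$ passes to the limit flow, and at $t=T$ it reads $\|A\|^2\le p(q+1)$. If $\mathrm{II}$ is the second fundamental form in $Q$, then $\|A\|^2=p+\|\mathrm{II}\|^2$. By Lemma 5 and uniqueness, every complete maximal submanifold of $\mathbf H^{p,q}$ therefore satisfies $\|\mathrm{II}\|^2\le pq$.
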